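\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A simpler fake Klein bottle with bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-12mm}
\begin{abstract}
We give a short proof of Mannan's theorem that a finite 2-complex can share the fundamental group and Euler characteristic of a Klein bottle with a bubble, yet have non-free second homotopy module. The same argument yields infinitely many homotopy types of such complexes.
\end{abstract}

\bigskip
{\tiny\noindent {\bf MSC classes} Primary: 57M05, 57K20. Secondary: 20C07, 16S34, 55P15

}

\section{Introduction}

A closed connected surface is determined by its fundamental group. For a finite 2-complex one must at least record the Euler characteristic as well, since wedging on a sphere leaves the group unchanged.

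Even together, these two invariants fail to determine the homotopy type. The first examples were given by Dunwoody \cite{Dunw} for the trefoil group and by Metzler \cite{Metz} for finite abelian groups. Harlander and Jensen \cite{HJ} later found an infinite family for the trefoil group. More recent examples include those of Mannan and Popiel \cite{MP} for the quaternion group $Q_{28}$, and of Thomas \cite{Thom} for a generalised torus knot group.

A particularly concrete test case is the Klein bottle with a bubble, $K^\circ\simeq K\vee S^2$, where $K$ is the Klein bottle. Its universal cover is a plane carrying one bubble for each element of $\pi_1(K)$, so $H_2(\widetilde{K^\circ})$ is a free module of rank one over $\mathbb{Z}[\pi_1(K)]$. Harlander and Misseldine \cite{HM} constructed algebraic 2-complexes with the same group and Euler characteristic but non-free $H_2$. This raised the question of whether an actual 2-complex could behave in this way, which Mannan answered:

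\bigskip
\noindent{\bf Theorem A} (Mannan \cite{Mann}){\bf .} Some finite 2-complex $X$ satisfies $\pi_1(X)\cong\pi_1(K^\circ)$ and $\chi(X)=\chi(K^\circ)$, although $H_2(\widetilde X)$ is not a free $\mathbb{Z}[\pi_1(X)]$-module.

\bigskip
The question was motivated by Wall's $D(2)$ problem, to which counterexamples with other fundamental groups have recently been announced \cite{BBMN,OAI}.

We prove Theorem A with a new example, again on two generators and two relators. Writing $r=y^{-1}xyx$ for the usual Klein bottle relator, it is
$$
\langle x,y\ \vert\ xrx^{-1}=r^2,\ \ yry^{-1}=r^3\rangle .
$$
As in \cite{Mann} there are three steps, and each becomes simpler.

\begin{enumerate}
\item {\it The group.} In \cite{Mann} this is identified using a lemma from \cite{MP}. Here we conjugate $r$ by the two sides of $xyx=yr$.
\item {\it The boundary map.} In \cite{Mann} this comes from two free group identities, which rewrite the relators as products of conjugates of $r^{\pm1}$. Our relators are longer as words in $x,y$, but they are already in that form, and one reads off the linear coefficients $x-2$ and $y-3$.
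\item {\it Non-freeness.} In \cite{Mann} the module is shown to be stably free, a rank count reduces the problem to a single generator, and this generator is shown to be monic of degree one and then excluded by comparing two cubics. Here one equation confines every member of a hypothetical basis to a proper submodule. We need neither stable freeness, nor ranks, nor the asphericity of $K$.
\end{enumerate}

Several ingredients are borrowed. The description of $H_2$ as an ideal, and the choice of two test elements in it, are modelled on \cite{Mann}, where the argument is a case of Stafford's \cite[Theorem 1.2]{Staff}. Relations conjugating an element to a power of itself are a classical way to force a collapse, familiar from Higman \cite{Hig}. Hofmann and Nicholson \cite[\S3]{HN} use such a relation to kill an element of finite order, as we do, in their presentations of $(\mathbb{Z}/4)^4*\mathbb{Z}$. No result from these papers is assumed below.

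The proof of Theorem A occupies \S\ref{pres} and \S\ref{nonfree}. In \S\ref{family} we vary the exponents $2$ and $3$ to obtain a supplement. Its analogue for algebraic 2-complexes is in \cite{HM}, but we know of no earlier proof for actual ones.

\bigskip
\noindent{\bf Theorem B.} Finite 2-complexes $X$ with $\pi_1(X)\cong\pi_1(K^\circ)$ and $\chi(X)=\chi(K^\circ)$ fall into infinitely many homotopy types.

\section{A presentation of the Klein bottle group}\label{pres}

Let $r$ be the word $y^{-1}xyx$, and let $G=\langle x,y\,\vert\,r\rangle\cong\pi_1(K^\circ)$. Let $X$ be the presentation complex of
$$
\mathcal{Q}=\langle x,y\ \vert\ xrx^{-1}r^{-2},\ \ yry^{-1}r^{-3}\rangle .
$$

\begin{lemma}\label{inv}
The presentation $\mathcal{Q}$ defines $G$, on the same generators. Hence $\pi_1(X)\cong\pi_1(K^\circ)$. Also $\chi(X)=\chi(K^\circ)$.
\end{lemma}

\begin{proof}
Both relators are consequences of $r=1$. Conversely, in the group defined by $\mathcal{Q}$, conjugation by $xyx$ sends $r$ to $r^{2\cdot3\cdot2}$, while conjugation by $yr$ sends $r$ to $r^3$. As $xyx=yr$, we get $r^9=1$. But $r^9=y^2ry^{-2}$, so $r=1$.

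Counting cells gives $\chi(X)=1-2+2=1=\chi(K\vee S^2)$.
\end{proof}

\section{Non-freeness of $H_2(\widetilde X)$}\label{nonfree}

We work with left modules over $S=\mathbb{Z}[G]$. Since $G=\langle x\rangle\rtimes\langle y\rangle$ with both factors infinite cyclic, each element of $S$ is uniquely a finite sum $\sum_k y^kf_k(x)$, with {\it coefficients} $f_k\in\mathbb{Z}[x,x^{-1}]$. Multiplication is governed by $f(x)y=yf(x^{-1})$. In particular $y^2$ and $x+x^{-1}$ are central.

Call an element {\it homogeneous} if it is a single non-zero term $y^kf(x)$. In a product of two non-zero elements, the terms of highest exponent in $y$ multiply to give the highest term, and likewise for the lowest. So $S$ has no zero divisors, and {\it both factors of a homogeneous product are homogeneous}.

Consider the left ideals
$$
J=S(x-2),\qquad V=\{v\in S\ \vert\ v(y-3)\in J\}.
$$
By the factor theorem, an element lies in $J$ exactly when all its coefficients vanish at $x=2$.

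\begin{lemma}\label{ideal}
The $S$-modules $H_2(\widetilde X)$ and $V$ are isomorphic.
\end{lemma}

\begin{proof}
The 1-skeleton of $\widetilde X$ is the Cayley graph of $G$. In it, the word $r$ traces a square through the distinct vertices $1,\,y^{-1},\,y^{-1}x,\,x^{-1}$, giving a non-zero element $\rho$ of the free module $C_1(\widetilde X)$. A conjugate $grg^{-1}$ traces the chain $g\rho$, and concatenating loops adds their chains. So the basis $D_1,D_2$ of $C_2(\widetilde X)$ given by the relators of $\mathcal{Q}$ satisfies
$$
\partial D_1=(x-2)\rho,\qquad \partial D_2=(y-3)\rho .
$$
As $S$ has no zero divisors, it follows that
$$
H_2(\widetilde X)=\ker\partial=\{uD_1+vD_2\ \vert\ u(x-2)+v(y-3)=0\},
$$
and that here $v$ determines $u$. The values taken by $v$ are exactly the elements of $V$.
\end{proof}

We will use two elements of $V$:
\begin{align*}
c&=(x^{-1}-2)(x-2)=5-2(x+x^{-1}),\\
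w&=(x-2)(y+3)=y(x^{-1}-2)+3(x-2).
\end{align*}
They belong to $V$ because $c$ and $y^2$ are central:
$$
c(y-3)=(y-3)c\in J,\qquad w(y-3)=(y^2-9)(x-2)\in J.
$$
Note that $w\notin J$, as $x^{-1}-2$ does not vanish at $2$. On the other hand,
\begin{equation}\label{homog}
\text{every homogeneous element of $V$ lies in $J$.}
\end{equation}
Indeed, the coefficient of $y^k$ in $y^kf(x)(y-3)$ is $-3f(x)$, so $y^kf(x)\in V$ forces $f(2)=0$.

\begin{thm}\label{main}
The $S$-module $H_2(\widetilde X)\cong V$ has no basis.
\end{thm}

\begin{proof}
Suppose $V$ has a basis. Let $e$ be any member of it, and let $\phi\colon V\to S$ be the corresponding coordinate map, so that $\phi(e)=1$. As $c$ is central and lies in $V$,
$$
c=\phi(ce)=\phi(ec)=e\,\phi(c).
$$
Since $c$ is homogeneous, so is $e$, and then $e\in J$ by (\ref{homog}). Thus the whole basis lies in $J$, and $V\subseteq J$. This contradicts $w\notin J$.
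\end{proof}

\noindent Together, lemma \ref{inv} and theorem \ref{main} prove Theorem A.

\section{Infinitely many homotopy types}\label{family}

For $n\geq2$, put $m=n^2-1$ and let $X_n$ be the presentation complex of
$$
\langle x,y\ \vert\ xrx^{-1}r^{-n},\ \ yry^{-1}r^{-m}\rangle .
$$
Thus $X_2=X$. Conjugating $r$ by $xyx=yr$ now gives $r^{n^2m}=r^m$, so $y^2ry^{-2}=r^{m^2}=1$. Hence $\pi_1(X_n)=G$, and again $\chi(X_n)=1$.

All of \S\ref{nonfree} holds with $n,m$ in place of $2,3$, as it uses only that $n\neq0,\pm1$ and $m\neq 0$. That is, setting
\begin{align*}
J_n&=S(x-n), & V_n&=\{v\in S\ \vert\ v(y-m)\in J_n\},\\
c_n&=(x^{-1}-n)(x-n), & w_n&=y(x^{-1}-n)+m(x-n),
\end{align*}
we have $H_2(\widetilde{X_n})\cong V_n$. This non-free module contains $w_n$ and the central element $c_n$, and its homogeneous elements lie in $J_n$.

\begin{thm}\label{distinct}
If $n,p\geq2$ and $X_n\simeq X_p$, then $n=p$.
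\end{thm}

\begin{proof}
A homotopy equivalence induces an automorphism $\theta$ of $G$, hence of $S$, and an additive bijection $\phi\colon V_n\to V_p$ with $\phi(sv)=\theta(s)\phi(v)$ for $s\in S$ and $v\in V_n$. The subgroup $\langle x\rangle$ is preserved by $\theta$, being the preimage of the torsion subgroup of the abelianisation of $G$. So $\theta(x)=x^{\pm1}$ and $\theta(c_n)=c_n$. For all $v\in V_n$ we therefore have
$$
c_n\phi(v)=\phi(c_nv)=\phi(vc_n)=\theta(v)\phi(c_n).
$$
Taking $v=\phi^{-1}(c_p)$ shows that $\phi(c_n)\in V_p$ is homogeneous, so lies in $J_p$. Taking $v=\phi^{-1}(w_p)$ then gives $c_nw_p\in J_p$. The coefficient of $y$ in $c_nw_p$ is
$$
(x^{-1}-p)(x^{-1}-n)(x-n),
$$
which vanishes at $x=p$ only if $p=n$.
\end{proof}

\noindent This proves Theorem B.

\end{document}
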